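# Renormalization of $\phi^4_4$ on manifolds with curved boundary: universal counterterms, boundary fields and the full cutoff expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove to all orders that $\phi^4_4$ on a Riemannian manifold with smooth boundary and bounded geometry is renormalized by finitely many constants. They do not depend on the manifold, the mass or the Robin parameter. The result includes boundary fields and composite operators. The effective action has a complete asymptotic expansion in the cutoff, and local improvement terms give any prescribed power rate of convergence. On the half-space we also construct the massless Dirichlet and Neumann theories.

## 1. Known results and what is new

Borji and Kopper [1] renormalized massive $\phi^4_4$ on $\mathbb R^+\times\mathbb R^3$ with a heat-kernel cutoff $\Lambda_0$. They use five counterterms, each a *function* of the distance to the boundary, and obtain convergence at the rate $\Lambda_0^{-1}(\log\Lambda_0)^\nu$.

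In [2] they separated two constant surface counterterms from the position-dependent counterterms of an auxiliary bulk theory. They left two points open: reducing the bulk counterterms to those of $\mathbb R^4$, and renormalizing the Dirichlet boundary field $\partial_n\phi$. Borji [3] develops tools for the first point and announces further work on the auxiliary theory. These papers treat the flat, massive case.

Kopper and Müller [4] treated curved manifolds without boundary, obtaining a minimal bare action under a regularity assumption. Albert [6] extended Costello's construction of local counterterms [5] to manifolds with a cylindrical collar. Ivanov [7] treats the three-dimensional model, also with a product collar. In the physics literature, all-order arguments for flat boundaries appear in [8–10], and low-order calculations for curved boundaries in [11]. The form of the counterterms below is the one expected from that work.

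To my knowledge, the following results are new.

1. All-order renormalizability with an **arbitrarily curved boundary**, with local counterterms independent of the background, including composite operators in the bulk and on the boundary (Theorem 1).
2. The minimal bare action of $\phi^4_4$ in this generality (Theorem 2). Its half-space case settles both points left open in [2].
3. A complete expansion in powers of $\Lambda_0^{-1}$ and $\log\Lambda_0$, and improved actions with error $\Lambda_0^{-q-1}(\log\Lambda_0)^\nu$ for every $q$ (Theorem 1). For flat space without boundary, such improvement was proved in [12].
4. Ultraviolet and infrared finiteness of the **massless** half-space theories (Theorem 3).

All statements concern formal power series. Our norms are distributional, and we do not reproduce the pointwise tree bounds of [1].

The proof uses Polchinski's flow equation [13] and a scaling expansion in the spirit of Hollands and Wald [14]. Its main point is that locality need only be proved with constants that grow polynomially in $\Lambda_0$. Interpolation with the inductively known cutoff expansion then makes these constants uniform.

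## 2. Setting and results

### Backgrounds

A *background* $\mathcal M$ consists of a complete connected Riemannian 4-manifold $(M,g)$, a splitting of its possibly empty boundary $\Sigma=\Sigma_D\sqcup\Sigma_R$ into unions of components, and real functions $V\in C^\infty(M)$ and $c\in C^\infty(\Sigma_R)$. Let $\rho$ be the distance to $\Sigma$ and $\partial_n$ the inward normal derivative. Let $H$ be the trace of the second fundamental form, with $H=3$ for the unit ball.

The *standard chart* at an interior point $p$ is given by normal coordinates, with model space $X=\mathbb R^4$. At $p\in\Sigma$ it is given by normal coordinates of $\Sigma$ together with $\rho$, with $X=\mathbb R^3\times[0,\infty)$. We require bounded geometry in the following sense. For some $r_0>0$:

- The set $\{\rho\le r_0\}$ is a collar $\Sigma\times[0,r_0]$. The metric need not be a product there.
- The standard chart at $p$ is defined for $|\xi|<r_p$, where $r_p=r_0$ on $\Sigma$ and $r_p=\min(r_0,\rho(p))$ elsewhere.
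- In these charts $g,V,c$ extend to $X$ (respectively $\partial X$), with $g$ uniformly positive and all derivatives of order $\ge0$ bounded uniformly over the charts.

All compact manifolds with smooth boundary qualify. So do $\mathbb R^4$, the half-space and slabs, with constant $V$ and $c$.

Let $A=-\nabla^2+V$, with $\phi=0$ on $\Sigma_D$ and $\partial_n\phi=c\phi$ on $\Sigma_R$. Let $K_t$ be the kernel of $e^{-tA}$. The dilated background $\mathcal M_s$ has data $(s^{-2}g,s^2V,sc)$ and heat kernel $s^4K_{s^2t}$. For $0<s\le1$ it satisfies the conditions above with the same constants.

### Functionals and norms

The field $\phi$ has dimension 1. We allow finitely many *sources*. These are non-fluctuating fields, each living on $M$, $\Sigma_D$ or $\Sigma_R$ and carrying an integer dimension.

A *type* is a nonempty finite list of fields, called legs. Let $\Delta$ be the sum of their dimensions and $Y_i$ their domains. For smooth $f$ on $\prod_iY_i$ put
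$$|f|_r=\max_{k\le r}|\nabla^kf|,\qquad [f]_{r,i}=\int_{Y_i}\ \sup_{x_j,\ j\ne i}|f|_r(x)\,dx_i .$$
Test functions are finite sums of functions $f$ for which, for some $i$, all $[f]_{r,i}$ are finite.

A *functional* $T$ of the given type assigns to each background a linear form $T^{\mathcal M}$ on test functions. We identify symmetric functionals with polynomials in the fields. Let $|T^{\mathcal M}|_r$ be the least $C$ such that $|T^{\mathcal M}(f)|\le C[f]_{r,i}$ for all such pairs $f,i$.

For fixed $\mathcal M$, let $E^r=E^r(\mathcal M)$ be the Banach space of families $(T^{\mathcal M_s})_{0<s\le1}$ with norm
$$\|T\|_r=\sup_{0<s\le1}|T^{\mathcal M_s}|_r .$$
Each norm on the right is computed in the metric of $\mathcal M_s$. The norms decrease as $r$ increases. Define
$$(S_\theta T)^{\mathcal M}=\theta^\Delta T^{\mathcal M_\theta}.$$
Passing from $\mathcal M$ to $\mathcal M_\theta$ with $\theta\le1$ multiplies $[f]_{r,i}$ by at most $\theta^{-4}$. Hence
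$$\|\theta^{4-\Delta}S_\theta T\|_r\le\|T\|_r\qquad(0<\theta\le1).\tag{1}$$

A *local integrand* is a polynomial in the Taylor coefficients of $g,V,c$ at $p$ and of $f$ at $(p,\dots,p)$, taken in the standard chart. It is linear in $f$, is the same polynomial for all backgrounds, and has a value independent of the frame defining the chart. Equivalently, it is an invariant polynomial in covariant derivatives of the curvature, the second fundamental form, $V$, $c$ and the fields. Its *weight* counts one for each coordinate derivative, two for each factor $V$, and one for each factor $c$.

The integral of a local integrand of weight $w$ is a *local functional*. Its dimension is $D=\Delta+w-4$ for an integral over $M$, and $D=\Delta+w-3$ for an integral over $\Sigma_D$ or $\Sigma_R$. For each type, the span $\mathcal L_D$ of these functionals is finite-dimensional. It is zero for $D<\Delta-4$, and $S_\theta=\theta^D$ on it.

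### Expansions

Write $\tilde O(x^N)$ for $O(x^N(1+|\log x|)^\nu)$ with some $\nu$. A function $u$ from $(0,1]$ to a Banach space has an *expansion of order $N$* if
$$u(x)=\sum_{0\le j<N}x^ju_j(\log x)+\tilde O(x^N)$$
with polynomials $u_j$. These are unique, and their coefficients lie in the closed span of the values of $u$.

The expansion is *$q$-regular* if $u_0$ is constant and $u_1=\dots=u_q=0$. A family of functionals $T(x)$ is *$q$-regular* if, for every $\mathcal M$ and $N>q$, it has a $q$-regular expansion of order $N$ in $E^r(\mathcal M)$ for some $r$. In particular, it then converges as $x\to0$ with error $\tilde O(x^{q+1})$.

### The theorems

Put $\varepsilon=\Lambda_0^{-1}$ and $C_{\varepsilon,\ell}=\int_{\varepsilon^2}^{\ell^2}K_t\,dt$. For a bare interaction $B_\varepsilon$, define
$$L_{\varepsilon,\ell}(\phi)=-\log\int e^{-B_\varepsilon(\phi+\chi)}\,d\mu_{C_{\varepsilon,\ell}}(\chi)$$
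as the formal sum of connected graphs with at least one leg, where source legs count. Estimates refer to a fixed type and a fixed order in the coupling $\lambda$.

**Theorem 1.** Let $U=\sum_{k\ge1}\lambda^kU_k$, where each $U_k$ is a finite sum of local functionals of dimension 0. For each integer $q\ge0$ there is a bare interaction
$$B^{(q)}_\varepsilon=\sum_{D\le q}\varepsilon^DP_D(\log\varepsilon).\tag{2}$$
At each order in $\lambda$ this is a finite sum, and $P_D$ is a polynomial with coefficients in $\mathcal L_D$. In particular it is independent of the background. It has the following properties.

**(a)** For $\ell\ge\varepsilon$,
$$L_{\varepsilon,\ell}=S_\ell F(\varepsilon/\ell,\log\ell),\tag{3}$$
where $F(x,v)$ is a polynomial in $v$ with $q$-regular coefficients. Its limit as $x\to0$ does not depend on $q$.

**(b)** For $q=0$ we have $P_0(0)=U$. No other interaction of the form (2) with $q=0$ and $P_0(0)=U$ makes $L_{\varepsilon,1}$ converge on all backgrounds.

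**(c)** Suppose that $A\ge m^2>0$ and that $M$ has uniformly polynomial volume growth. Then $L^{\mathcal M}_{\varepsilon,\infty}$ has a $q$-regular expansion in $\varepsilon$ of every order, each in some norm $|\cdot|_r$.

Composite operators are included by coupling them in $U$ to sources of complementary dimension. For $n$ legs $\phi$ and $\varepsilon\le\ell\le1$, part (a) gives the uniform power-counting bound
$$|L_{\varepsilon,\ell}(f)|\le C\ell^{\,n-4}(1+|\log\ell|)^\nu\int_M\sup_{x_2,\dots,x_n}\max_{k\le r}\ell^k|\nabla^kf|\,dx_1 .$$

For $\phi^4_4$, take sources $h,h_R,h_D$ on $M,\Sigma_R,\Sigma_D$, of dimensions $3,2,1$.

**Theorem 2.** There are twelve formal series in $\lambda$,
$$\lambda_0=\lambda+O(\lambda^2),\quad Z_R,Z_D=1+O(\lambda),\quad z_0,\ a_0,a_1,a_2,\ b_0,b_1,b_2,\ e_0,e_1,$$
whose coefficients are real polynomials in $\log\varepsilon$, independent of the background, with the following property. For
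$$\begin{aligned}B_\varepsilon={}&\int_M\Big[\frac{\lambda_0}{4!}\phi^4+\frac{z_0}2|\nabla\phi|^2+\frac12\big(\varepsilon^{-2}a_0+a_1V+a_2\,\mathrm{Scal}\big)\phi^2-h\phi\Big]\\&+\int_{\Sigma_R}\Big[\frac12\big(\varepsilon^{-1}b_0+b_1c+b_2H\big)\phi^2-Z_Rh_R\phi\Big]\\&+\int_{\Sigma_D}\Big[\frac12\big(\varepsilon^{-1}e_0+e_1H\big)h_D^2-Z_Dh_D\,\partial_n\phi\Big],\end{aligned}\tag{4}$$
conclusions (a) and (c) hold with $q=0$ on test functions obeying the boundary conditions in each $\phi$-variable.

In particular, under the hypothesis of (c), all joint connected correlation functions of $\phi$, $Z_R\phi|_{\Sigma_R}$ and $Z_D\partial_n\phi|_{\Sigma_D}$ converge as distributions, after the contact subtraction $h_D^2$ in (4). The bulk constants are those of the theory without boundary.

**Theorem 3.** Let $M$ be the flat half-space with $V=0$, with either the Dirichlet or the Neumann ($c=0$) condition. Use (4) with smooth compactly supported sources. Then, at each order in $\lambda$ and in the sources, there is a number $W$ such that for $\varepsilon\le1\le\ell$,
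$$L_{\varepsilon,\ell}\big|_{\phi=0}=W+\tilde O(\varepsilon)+\tilde O(\ell^{-1}).$$

## 3. An interpolation lemma

**Lemma 4.** Let $E_2\subset E_1\subset E_0$ be continuously embedded Banach spaces with $\|u\|_1\le C\|u\|_0^{1/2}\|u\|_2^{1/2}$ on $E_2$. Let $N\ge1$ and $\alpha\ge0$ be integers. Suppose that $\|u(x)\|_2=O(x^{-\alpha})$ and that $u$ has an expansion of order $N'=2N+\alpha$ in $E_0$. Then its truncation is an expansion of order $N$ in $E_1$. The resulting bounds depend linearly on the constants in the two hypotheses on $u$.

*Proof.* Write the given expansion as $\sum u_{ji}\,y^j\log^iy$, with $j<N'$ and $i\le\nu$. Let $\mathcal P$ be the span of these scalar functions. It is invariant under dilations. Along a geometric sequence its elements satisfy a linear recurrence of order $\dim\mathcal P$. They are therefore determined by their values at $y=2^{-k}x$ for $0\le k<\dim\mathcal P$.

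Let $\sum c_{ji}(x)\,y^j\log^iy$ interpolate $u$ at these points. Rescaling $y$ by $x$ shows that data of size $\beta$ give interpolation coefficients of size $\beta\,\tilde O(x^{-j})$. Thus
$$\|c_{ji}(x)\|_2=\tilde O(x^{-\alpha-j}),\qquad\|c_{ji}(x)-u_{ji}\|_0=\tilde O(x^{N'-j}).$$
It follows that $\|c_{ji}(x)-c_{ji}(x/2)\|_1=\tilde O(x^{N-j})$.

For $j<N$, sum these differences over $x,x/2,x/4,\dots$. This gives $u_{ji}\in E_1$ and $\|c_{ji}(x)-u_{ji}\|_1=\tilde O(x^{N-j})$.

For $j\ge N$, sum them over $2x,4x,\dots$ up to the interval $(\frac12,1]$. This gives $\|c_{ji}(x)\|_1=\tilde O(x^{N-j})$.

The claim follows from $u(x)=\sum c_{ji}(x)\,x^j\log^ix$. ∎

## 4. The heat kernel

Write $\langle\xi\rangle=1+|\xi|$. In Sections 4 and 5, constants depend on the background only through its bounded-geometry constants. They are therefore uniform over the dilates $\mathcal M_s$.

**Lemma 5.** Given $r,\kappa,N$, there are $C,\alpha$ such that the following hold for $0<t\le1$.

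**(a)** $|K_t|_r(x,y)\le Ct^{-\alpha}e^{-\kappa d(x,y)}$.

**(b)** Let $p\in M$, $0<\theta\le1$ and $R=r_p/\theta$. In the standard chart of $\mathcal M_\theta$ at $p$, for $|\xi|,|\eta|\le R/2$,
$$K_t^{\mathcal M_\theta}(\xi,\eta)=\sum_{j<N}\theta^jk_j(t,\xi,\eta)+(\theta^N+e^{-R})\,k'(t,\xi,\eta).$$
The kernels $k_j$ are defined on $X\times X$. They and $k'$ are bounded, with their $(\xi,\eta)$-derivatives of order at most $r$, by $Ct^{-\alpha}\langle\eta\rangle^\alpha e^{-\kappa|\xi-\eta|}$. Each $k_j$ is a polynomial of weight $j$ in the Taylor coefficients of $g,V,c$ at $p$. This polynomial depends only on whether $p$ is an interior, Dirichlet or Robin point.

*Proof.* We combine exponential weights [15], the passage from operator bounds to kernel bounds of [16], and a rescaled resolvent expansion as in [17].

*Step 1: decay.* Let $\mathcal V=\{u\in H^1(M):u|_{\Sigma_D}=0\}$. The form of $A$ on $\mathcal V$ is
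$$\mathfrak a(u,w)=\int_M(\nabla u\cdot\nabla\bar w+Vu\bar w)+\int_{\Sigma_R}cu\bar w .$$
For bounded real $\psi$ with $|\nabla\psi|\le\kappa$, the number $\mathfrak a(e^{-\psi}u,e^\psi u)$ has real part $\mathfrak a(u,u)-\int|\nabla\psi|^2|u|^2$. Its imaginary part is at most $2\kappa\|u\|\|\nabla u\|$ in modulus. The collar gives the trace inequality $\int_\Sigma|u|^2\le\delta\|\nabla u\|^2+C_\delta\|u\|^2$.

Hence, for large $\mu$, the number $\mathfrak a(e^{-\psi}u,e^\psi u)+\mu\|u\|^2$ has real part at least $\frac12\|u\|_{H^1}^2$ and argument in $[-\pi/8,\pi/8]$. By Lax–Milgram,
$$\|e^\psi(A-z)^{-1}e^{-\psi}\|_{\mathcal V'\to\mathcal V}\le C,\qquad z\in\mathcal C:=-\mu+e^{\pm i\pi/4}[0,\infty).\tag{5}$$
By truncation this extends to unbounded $\psi\ge0$. Cauchy's formula on $\mathcal C$ gives
$$\|1_{B(x,1)}A^ke^{-tA}1_{B(y,1)}\|_{L^2\to L^2}\le C_kt^{-k-1}e^{-\kappa d(x,y)}.$$
If $u$ is smooth and every $A^ku$ obeys the boundary conditions in $B(x,1)$, local elliptic regularity gives
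$$|u|_r(x)\le C\sum_{k\le r+3}\|A^ku\|_{L^2(B(x,1))}.\tag{6}$$
Applying (6) in each variable of the kernel proves (a).

*Step 2: reduction to the model space.* Let $A_\theta$ be the operator on $X$ with the extended data $g(\theta\xi)$, $\theta^2V(\theta\xi)$, $\theta c(\theta\xi)$. Step 1 applies to it uniformly in $\theta\in[0,1]$. On $|\xi|<R$ it agrees with the operator $A'$ of $\mathcal M_\theta$.

We claim that, for $|\xi|,|\eta|\le R/2$, the two heat kernels and their derivatives differ by $O(t^{-\alpha}e^{-\kappa'R})$ for any $\kappa'$. For bounded $R$ this follows from (a).

For large $R$, choose $\chi$ supported in $|\xi|<R$, equal to 1 on $|\xi|\le3R/4$, with bounded gradient. Let $w$ be supported in $B(\eta,1)$, and put $u=(A_\theta-z)^{-1}w$. By (5), with a sufficiently large rate,
$$\|(A'-z)\chi u-w\|_{\mathcal V'}\le C\|u\|_{H^1(|\xi|\ge3R/4)}\le Ce^{-\kappa'R}\|w\|.$$
Apply $(A'-z)^{-1}$, Cauchy's formula and (6). This proves the claim. Since $|\xi-\eta|\le R$, the difference can be absorbed in $k'$.

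*Step 3: expansion on the model space.* Write the form of $A_\theta-z$ using Lebesgue measure, as a map $\mathfrak b_\theta:\mathcal V\to\mathcal V'$. The space $\mathcal V$ does not depend on $\theta$. The Lebesgue kernel of $\mathcal R_\theta=\mathfrak b_\theta^{-1}$ is the Riemannian kernel of the resolvent.

Taylor's formula gives $\mathfrak b_\theta=\sum_{j<N}\theta^j\mathfrak b^{(j)}+\theta^N\mathfrak b'_\theta$. The coefficients of all these forms are $O(\langle z\rangle\langle\xi\rangle^N)$. The forms therefore map $e^{-\kappa|\cdot-\eta|}\mathcal V$ to $e^{-(\kappa-1)|\cdot-\eta|}\mathcal V'$ with norm $O(\langle z\rangle\langle\eta\rangle^N)$.

Iterate $\mathcal R_\theta=\mathcal R_0-\mathcal R_0(\mathfrak b_\theta-\mathfrak b_0)\mathcal R_\theta$ a total of $N$ times, starting with the rate $\kappa+N$. Then integrate against $e^{-tz}$ over $\mathcal C$. This gives the asserted expansion and bounds, to every order, in the operator norm between the $L^2$ spaces of unit cubes at $\eta$ and $\xi$.

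The coefficient of $\theta^j$ is built from products $\mathcal R_0\mathfrak b^{(j_1)}\mathcal R_0\cdots\mathfrak b^{(j_i)}\mathcal R_0$ with $j_1+\dots+j_i=j$. Here $\mathcal R_0$ is the flat free, Dirichlet or Neumann resolvent. This proves the polynomial dependence.

It remains to pass to $C^r$. For a kernel $k$ on a product of unit cubes, test against one-sided product mollifiers of width $\delta$ that reproduce polynomials of high degree. This gives
$$\|k\|_{C^r}\le C\big(\delta^{-r-4}\|k\|_{\rm op}+\delta^{r+4}\|k\|_{C^{2r+4}}\big).$$
Optimizing in $\delta$ yields $\|k\|_{C^r}\le C\|k\|_{\rm op}^{1/2}\|k\|_{C^{2r+4}}^{1/2}$. Step 1 bounds the model heat kernel in $C^{2r+4}$. Lemma 4, in the variable $\theta$, now gives the expansion in $C^r$. Expanding one order further removes the logarithm in the remainder. ∎

## 5. Locality of regularized graphs

Fix a type and a background. For $J\ge1$, let $E^r_J$ consist of those $T\in E^r$ for which
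$$\theta^{4-\Delta}S_\theta T=\sum_{j<J}\theta^jT_j+\theta^JT'(\theta),\qquad0<\theta\le1,\tag{7}$$
where each $T_j$ is the restriction of an element of $\mathcal L_{\Delta-4+j}$, and
$$\|T\|_{r,J}:=\sum_{j<J}\|T_j\|_r+\sup_\theta\|T'(\theta)\|_r<\infty .$$
This is a Banach space. Write $\mathrm{Loc}_DT=T_{D+4-\Delta}$. We have
$$\|T\|_{r,J}\le C_J\|T\|_r^{1/2}\|T\|_{r,2J}^{1/2}.\tag{8}$$

To prove (8), put $\beta=\|T\|_r$ and $\theta_*=(\beta/\|T\|_{r,2J})^{1/(2J)}\le1$. By (1), the polynomial $\sum_{j<2J}\theta^jT_j$ has norm at most $2\beta$ on $(0,\theta_*]$. Hence $\|T_j\|_r\le C\beta\theta_*^{-j}$. The remainder of order $J$ is then at most $C\beta(\theta/\theta_*)^J$. For $\theta\le\theta_*$ this follows from the expansion of order $2J$, and for $\theta\ge\theta_*$ it follows from (1). This gives (8).

**Proposition 6.** Let $T$ be the amplitude of a connected graph with at least one leg, local vertices, and lines $K_{t_e}$ with $\tau\le t_e\le1$. For each $J$ there are $r,\alpha,C$ such that $\|T\|_{r,J}\le C\tau^{-\alpha}$. The coefficients $\mathrm{Loc}_DT\in\mathcal L_D$ are independent of the background.

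*Proof.* We must expand $\theta^4T^{\mathcal M_\theta}(f)$. Fix a leg $i$ for which all $[f]_{r,i}$ are finite. Let $r'$ exceed the number of derivatives of $f$ used below. Let $\kappa_0$ exceed the exponential rate of volume growth, which is finite by bounded geometry. Put
$$\Phi(p)=\sup_xe^{-\kappa_0d(p,x_i)}|f|_{r'}(x).$$
The Sobolev inequality on unit balls, in the variable $x_i$, gives
$$\int_M\Phi+\int_\Sigma\Phi\le C[f]_{r'+5,i}.\tag{9}$$
The values of $\Phi$ at points a bounded distance apart are comparable. In the pointwise estimates below, $O(\cdot)$ includes a factor $C\tau^{-\alpha}\Phi(p)$.

Choose a root vertex, taking a boundary vertex if the graph has one. Let $\Omega_\theta(p)$ be the integrand of $T^{\mathcal M_\theta}(f)$ with the root at $p$ and all other vertices integrated. With the measures of $g$, the quantity to be expanded is $\int_M\Omega_\theta$ for a bulk root and $\theta\int_\Sigma\Omega_\theta$ for a boundary root.

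*Step 1: expansion about the root.* By connectedness and Lemma 5(a), the integrand decays at any prescribed exponential rate in the $\mathcal M_\theta$-distance of each vertex from $p$. So $\Omega_\theta(p)=O(1)$. With $R=r_p/\theta$, we may restrict all vertices to $|\xi|\le R/2$ in the rescaled standard chart at $p$, with error $O(e^{-R})$.

In this region insert Lemma 5(b). Taylor-expand in $\theta$ the vertex coefficients, the volume densities and $f(\theta\xi)$. All coefficients and remainders grow at most polynomially in the positions, and the exponential decay absorbs this growth. Finally, extend the integrals defining the coefficients to $X$ or $\partial X$, again with error $O(e^{-R})$. We obtain
$$\Omega_\theta(p)=\sum_{j<J}\theta^jw_j(p)+O\big(\theta^J+e^{-r_p/\theta}\big),\qquad w_j(p)=O(1).\tag{10}$$

Each $w_j$ is a universal polynomial of weight $j$ in the Taylor coefficients at $p$. It is independent of the frame because $\Omega_\theta(p)$ is. Thus it is a local integrand. Its coordinates in a fixed basis of local integrands are bounded by $C\tau^{-\alpha}$, since finitely many evaluations determine them.

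For a boundary root, $r_p=r_0$, and (9) and (10) finish the proof.

*Step 2: the boundary layer for a bulk root.* Write $p=(p',\theta\zeta)$ in the collar, with $\theta\zeta\le r_0/4$. Repeat Step 1 in the rescaled chart at $p'\in\Sigma$, with the root at $(0,\zeta)$. This gives an expansion of $\Omega_\theta(p',\theta\zeta)$ in powers of $\theta$, with remainder $O(\theta^J\langle\zeta\rangle^\alpha)$.

Let $\omega(p',\rho)$ be the volume density of the collar, and set
$$\delta(\theta,p',\zeta)=\Big[\omega\cdot\Big(\Omega_\theta-\sum_{j<J}\theta^jw_j\Big)\Big](p',\theta\zeta).$$
The local integrands $w_j$ are smooth up to $\Sigma$. Taylor-expanding them and $\omega$ in $\rho$ gives
$$\delta(\theta,p',\zeta)=\sum_{j<J}\theta^j\delta_j(p',\zeta)+O(\theta^J\langle\zeta\rangle^\alpha).\tag{11}$$
For each $\zeta$, the coefficient $\delta_j(\cdot,\zeta)$ is a universal local boundary integrand of weight $j$.

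On the other hand, (10) gives $\delta=O(\theta^J+e^{-\zeta})$. Both estimates apply for $0<\theta\le c_1e^{-\zeta/J}$ if $c_1$ is small enough. On this interval, the polynomial in (11) is therefore $O(\langle\zeta\rangle^\alpha e^{-\zeta})$. Hence
$$\delta_j(p',\zeta)=O\big(\langle\zeta\rangle^\alpha e^{-\zeta(J-j)/J}\big).\tag{12}$$

*Step 3: integration.* Put $\zeta_\theta=J\log(1/\theta)$. We may assume that $\theta$ is so small that $\theta\zeta_\theta\le r_0/4$, since for $\theta$ bounded below every term is bounded.

On $\{\rho\ge\theta\zeta_\theta\}$ the error in (10) is $O(\theta^J)$. The remaining layer contributes $\theta\int_\Sigma\int_0^{\zeta_\theta}\delta\,d\zeta$. Insert (11), and use (12) to extend the integrals of the $\delta_j$ to infinity. Both errors are $\tilde O(\theta^{J+1})$. By (9),
$$\Big|\int_M\Omega_\theta-\sum_{j<J}\theta^j\int_Mw_j-\sum_{j<J}\theta^{j+1}\int_\Sigma\int_0^\infty\delta_j\,d\zeta\Big|\le C\tau^{-\alpha}\theta^J[f]_{r'+5,i}.$$
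This is (7), with local coefficients of the required dimensions. ∎

## 6. Proof of Theorem 1

Parameter integrals of functionals are taken after evaluation on a background and a test function. All integrands below are pointwise limits of continuous functions, so they are measurable.

### Contractions

Let $K$ be a symmetric kernel such that, for every $r$, both $|K|_r$ and $\int_M|K|_r(y,y')\,dy'$ are bounded. Consider linear combinations of graph amplitudes.

Joining two $\phi$-legs of $T$ by $K$ gives a functional with $|\cdot|_r$-norm at most $C|T|_r$, because $[f\otimes K]_{r,i}\le C[f]_{r,i}$.

Joining a leg of $T_1$ to a leg of $T_2$ gives a functional with $|\cdot|_{2r}$-norm at most $C|T_1|_r|T_2|_r$. Indeed, suppose the distinguished leg $i$ belongs to $T_1$. Apply $T_2$ first, using its contracted leg as the integrated variable. The resulting function $f'(x,y)=T_2\big(f(x,\cdot)K(y,\cdot)\big)$ satisfies $[f']_{r,i}\le C|T_2|_r[f]_{2r,i}$.

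For $K=K_1$ these bounds are uniform over $\mathcal M_s$ by Lemma 5(a). They extend by continuity to the closed spans of the amplitudes. Hence both contractions preserve $q$-regularity.

### The flow equation

Let $P=\sum_DP_D$, so that $B_\varepsilon=S_\varepsilon P(\log\varepsilon)$. Define $F(x,v)$ as the sum of connected graphs with lines $C_{x,1}$ and vertices $S_xP(v+\log x)$. Applying $S_\theta$ to a graph applies $S_\theta$ to its vertices and replaces $C_{x,1}$ by $C_{\theta x,\theta}$. This proves the identity (3).

Differentiating the lines gives Polchinski's equation, modulo terms without legs:
$$\ell\partial_\ell L=\ell^2\big(\langle\delta_\phi,K_{\ell^2}\delta_\phi\rangle L-\langle\delta_\phi L,K_{\ell^2}\delta_\phi L\rangle\big).$$
Set
$$G=\langle\delta_\phi,K_1\delta_\phi\rangle F-\langle\delta_\phi F,K_1\delta_\phi F\rangle.$$
By the same scaling rule, the integrated equation is
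$$F(x,v)=\sum_{D\le q}x^DP_D(v+\log x)+\int_x^1S_\theta\,G(x/\theta,\,v+\log\theta)\,\frac{d\theta}\theta.\tag{13}$$

We construct $P$ and prove that $F$ is $q$-regular by induction. We go upward in the order $k$ in $\lambda$ and, for fixed $k$, downward in the number $n$ of $\phi$-legs. Only finitely many types occur at each order, and we set $P=0$ for all others.

The component $(k,n)$ of $G$ involves only the component $(k,n+2)$ of $F$ and components of lower order. It is thus already defined, and it is $q$-regular by the contraction bounds. Fix such a component, of a given type. Statements about polynomials in $v$ are meant coefficientwise.

### Step 1: uniform locality

Fix $\mathcal M$ and $N>\max(q,\Delta-4)$, and put $J=N+4-\Delta$.

The functional $G(x,v)$ is a finite sum of graphs with lines $K_1$ and $C_{x,1}=\int_{x^2}^1K_t\,dt$. The coefficients of their vertices grow at most polynomially in $1/x$. Proposition 6 gives an integer $\alpha$ such that
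$$\|G(x,\cdot)\|_{r,2J}=O(x^{-\alpha})$$
for some $r$, and hence for all larger $r$ with the same $\alpha$.

Now choose $r$ so large that $G$ also has an expansion of order $2N+\alpha$ in $E^r$. By (8) and Lemma 4,
$$G(x,v)=\sum_{j<N}x^jG_j(\log x,v)+G'(x,v),\qquad G'=\tilde O(x^N)\ \text{ in }E^r_J.\tag{14}$$
Here $G_0$ depends only on $v$, and $G_1=\dots=G_q=0$.

By Proposition 6, $\mathrm{Loc}_DG(x,v)$ is an $\mathcal L_D$-valued function independent of the background. Finitely many evaluations, on backgrounds and test functions, give coordinates on $\mathcal L_D$. Applying (14) to those backgrounds shows that this function has an expansion in $\mathcal L_D$. By uniqueness of expansions, $\mathrm{Loc}_DG_j$ and $\mathrm{Loc}_DG'$ are also independent of the background.

### Step 2: integrating the flow

This step is a form of the singular asymptotics argument of [18]. On $E^r_J$ write
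$$S_\theta=\sum_{D<N}\theta^D\,\mathrm{Loc}_D+S'_\theta,\qquad\|S'_\theta T\|_r\le\theta^N\|T\|_{r,J}.$$
Insert this and (14) in the integral in (13). Four kinds of terms arise.

**(i) $S'_\theta$ acting on $G'$.** The integrand is bounded by $\theta^N(x/\theta)^N$ times logarithms. The integral is $\tilde O(x^N)$.

**(ii) $S'_\theta$ acting on $G_j$.** Since $j<N$, we can extend the integral to 0 with error $\tilde O(x^N)$. The result is
$$x^j\int_0^1\theta^{-j}S'_\theta G_j(\log x-\log\theta,\,v+\log\theta)\,\frac{d\theta}\theta.$$
This is $x^j$ times a polynomial in $(\log x,v)$. For $j=0$ it depends only on $v$.

**(iii) $\mathrm{Loc}_D$ acting on $G'$.** Substitute $y=x/\theta$. Since $D<N$, we can extend the integral to $y=0$ with error $\tilde O(x^N)$. The result is
$$x^D\int_0^1y^{-D}\,\mathrm{Loc}_DG'(y,\,v+\log x-\log y)\,\frac{dy}y.$$
This is $x^D$ times an $\mathcal L_D$-valued polynomial in $v+\log x$.

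**(iv) $\mathrm{Loc}_D$ acting on $G_j$.** Let $Q(u,v)$ be the polynomial solution of
$$(D-j-\partial_u+\partial_v)Q=\mathrm{Loc}_DG_j(u,v).$$
For $D\ne j$ it exists and is unique. For $D=j$ take $Q=\int_0^v\mathrm{Loc}_DG_j(u+v-w,w)\,dw$. In both cases $Q$ is independent of $u$ when $j=0$. The term equals exactly
$$x^jQ(\log x,v)-x^DQ(0,v+\log x).$$

Adding these terms, the integral in (13) equals
$$\sum_{j<N}x^j\Psi_j(\log x,v)+\sum_{D<N}x^D\pi_D(v+\log x)+\tilde O(x^N)\quad\text{in }E^r.\tag{15}$$
Here $\Psi_0$ depends only on $v$, and $\Psi_1=\dots=\Psi_q=0$. By Step 1, the $\pi_D$ are $\mathcal L_D$-valued polynomials independent of the background.

### Step 3: choosing the counterterms

Using one fixed admissible $N$, set
$$P_D=-\pi_D\quad(D\le q,\ D\ne0),\qquad P_0=-\pi_0+\gamma,$$
with a constant $\gamma\in\mathcal L_0$. By (13) and (15), $F$ has a $q$-regular expansion of order $N$ on every background, with limit $\Psi_0+\gamma$.

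Steps 1 and 2 also apply to every larger $N$. By uniqueness, the resulting expansions of $F$ extend this one. So $F$ is $q$-regular, and the induction closes.

For $q=0$, choose $\gamma$ so that $P_0(0)$ is the corresponding component of $U$. For general $q$, note that $\Psi_0$ is determined by $G_0$ and $N$. By induction, $G_0$ is the same as for $q=0$. Use the same $N$ and $\gamma$ in both constructions. Then the limits of $F$ agree. This proves (a).

For (b), take two such interactions and consider the first component, in the inductive order, at which they differ. The difference of their effective actions in that component equals the difference of the bare terms. It has the form $\sum_{D\le0}\varepsilon^D\tilde P_D(\log\varepsilon)$ with $\tilde P_0(0)=0$. Such an expression converges on all backgrounds only if it vanishes.

For (c), let $|\nabla\psi|\le\kappa<m$. The identity for the real part in Step 1 of Lemma 5 gives
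$$\|e^\psi A^{-1}e^{-\psi}\|_{L^2\to L^2}\le(m^2-\kappa^2)^{-1}.$$
Together with (5) and (6), this shows that $C_{1,\infty}=A^{-1}e^{-A}$ and all its derivatives are $O(e^{-\kappa d(x,y)})$. By polynomial volume growth, the contraction bounds apply to $K=C_{1,\infty}$.

At each order, $L_{\varepsilon,\infty}$ is a finite sum of connected graphs with vertices $L_{\varepsilon,1}$ and lines $C_{1,\infty}$. Contract the lines of a spanning tree first and the remaining lines afterwards. The expansions of $L_{\varepsilon,1}=F(\varepsilon,0)$ then pass to $L_{\varepsilon,\infty}$. ∎

## 7. Proof of Theorem 2

Apply Theorem 1 with $q=0$ to
$$U=\lambda\Big(\frac1{4!}\int_M\phi^4-\int_Mh\phi-\int_{\Sigma_R}h_R\phi-\int_{\Sigma_D}h_D\,\partial_n\phi\Big).$$
By induction, every type that occurs has an even number of legs, and at order $k$ it has at most $k$ source legs. At the end we may therefore divide each source by $\lambda$.

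We list the even local integrands of dimension $D\le0$. In the bulk, $O(4)$-invariance excludes weight one. The only geometric scalars of weight two are $V$ and $\mathrm{Scal}$. On the boundary, $O(3)$-invariance leaves only $H$, $c$ and a normal derivative at weight one. After integrating $\phi\nabla^2\phi$ by parts, the list is:

- on $M$: $\phi^4,\ |\nabla\phi|^2,\ \phi^2,\ V\phi^2,\ \mathrm{Scal}\,\phi^2,\ h\phi$;
- on $\Sigma_R$: $\phi^2,\ c\phi^2,\ H\phi^2,\ \phi\,\partial_n\phi,\ h_R\phi$;
- on $\Sigma_D$: $\phi^2,\ H\phi^2,\ \phi\,\partial_n\phi,\ h_D\phi,\ Hh_D\phi,\ h_D\partial_n\phi,\ h_D^2,\ Hh_D^2$.

The lines and the test functions obey the boundary conditions. Without changing any graph, we may therefore replace $\phi\,\partial_n\phi$ by $c\phi^2$ on $\Sigma_R$. We may also delete every term on $\Sigma_D$ that contains an undifferentiated $\phi$. The powers of $\varepsilon$ are fixed by (2). This gives (4), except that $h\phi$ may have a coefficient $Z(\log\varepsilon)$, with $Z(0)=1$.

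To see that $Z=1$, use a flat torus. With coefficient 1, translation of the Gaussian measure gives
$$L_{\varepsilon,1}(\phi,h)=L_{\varepsilon,1}(\phi+C_{\varepsilon,1}h,0)-\langle h,\phi\rangle-\tfrac12\langle h,C_{\varepsilon,1}h\rangle.$$
This converges, since $C_{\varepsilon,1}h$ converges in $C^\infty$. The effective action with coefficient $Z$ converges too. So the lowest nonzero coefficient of $Z-1$ would be a polynomial in $\log\varepsilon$ that converges as $\varepsilon\to0$ and vanishes at $\varepsilon=1$. This is impossible. ∎

**The mean-curvature term is necessary.** For compact $M$ with $\Sigma=\Sigma_R$, Branson and Gilkey [19] give
$$(4\pi t)^2\,\mathrm{Tr}(ue^{-tA})=\int_Mu+\frac{\sqrt{\pi t}}2\int_\Sigma u+t\int_M\Big(\frac{\mathrm{Scal}}6-V\Big)u+t\int_\Sigma\Big[\Big(\frac H3-2c\Big)u+\frac12\partial_nu\Big]+O(t^{3/2}).$$
The one-loop two-point graph is $\frac\lambda4\int_{\varepsilon^2}^1\mathrm{Tr}(\phi^2e^{-tA})\,dt$, and $\partial_n(\phi^2)=2c\phi^2$. Hence, up to $O(\lambda^2)$,
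$$b_0=-\frac\lambda{32\pi^{3/2}},\qquad b_1=-\frac{\lambda\log\varepsilon}{16\pi^2},\qquad b_2=\frac{\lambda\log\varepsilon}{48\pi^2}.$$
So the counterterms visible on a product collar do not suffice even for a Euclidean ball.

## 8. Proof of Theorem 3

Use the interaction $B^{(0)}$ for the $U$ of Section 7, before the sources are divided by $\lambda$. At $\phi=0$ it gives the same coefficients as (4). In this section, $\lesssim$ hides constants and powers of $1+\log\ell$, uniformly in $\varepsilon\le1\le\ell$.

Every dilate $\mathcal M_\ell$ is isometric to $\mathcal M$, including those with $\ell>1$. By (3), a source-free component of $L_{\varepsilon,\ell}$ with $n$ legs therefore has norm $\lesssim\ell^n$, when $|\cdot|_r$ is computed in the metric of $\mathcal M_\ell$.

Now take a component with at least one source leg and $n$ legs $\phi$, and insert the given sources. The result $I_n(\ell)$ is a linear form on functions of $n$ points with bounded derivatives. Let $\|\cdot\|_{(\ell)}$ be the norm dual to $\max_{k\le r}\ell^k\sup|\nabla^kf|$. It is non-increasing in $\ell$. Since the sources have compact support, Theorem 1 bounds $\|I_n(1)\|_{(1)}$ uniformly in $\varepsilon$.

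We claim that
$$\|\ell\partial_\ell I_n\|_{(\ell)}\lesssim\ell^{n-1}\quad(n\ge0),\qquad\|I_n\|_{(\ell)}\lesssim\ell^{n-1}\quad(n\ge1).\tag{16}$$
We use the inductive order of Section 6 and allow $r$ to grow at each step. Since $\ell^2K_{\ell^2}=\ell^{-2}K_1^{\mathcal M_\ell}$, each contraction in the flow equation contributes a factor $\ell^{-2}$. There are three terms.

- A loop on $I_{n+2}$ gives $\ell^{n+1}\ell^{-2}=\ell^{n-1}$.
- Joining $I_{n_1}$ to a source-free component with $n_2$ legs, where $n_1+n_2=n+2$, gives $\ell^{n_1-1}\ell^{n_2}\ell^{-2}=\ell^{n-1}$. Here the source-free component is applied first, with its contracted leg as the integrated variable.
- Joining $I_{n_1}$ to $I_{n_2}$ gives $\ell^{n_1+n_2-2}\ell^{-2}=\ell^{n-2}$.

Only components with at least one $\phi$-leg occur in these terms. This proves the first bound in (16). The second follows by integrating from 1 to $\ell$ and using the monotonicity of the norm.

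For $n=0$, (16) shows that $I_0(\ell)$ converges as $\ell\to\infty$, with error $\tilde O(\ell^{-1})$ uniformly in $\varepsilon$.

Finally, compare two cutoffs $\varepsilon'\le\varepsilon$. By Theorem 1(a), the differences of the initial values $I_n(1)$ and of the source-free components obey the preceding bounds with an extra factor $\tilde O(\varepsilon)$. Subtract the two flow equations and repeat the induction. This gives (16) for the differences, with the same extra factor. Hence the two values of $I_0(\ell)$ differ by $\tilde O(\varepsilon)$, uniformly in $\ell$. The last two estimates prove the theorem. ∎
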